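\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\X}{\bm{X}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

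\begin{document}
\title[Blood vessel models from resolved microvasculature]{Blood vessel models from resolved microvasculature: Stokes flow in a random capillary network to 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a 1D Green's function model of blood perfusion from the Stokes equations in a fully resolved microvasculature. Curved, branching arterioles and venules are attached at spacing $h$ to a random network of capillaries with mesh size comparable to $h$. Neither a porous medium nor a wall law is assumed. We prove that flow rates and pressures agree with those of the 1D model up to an error $O(h^\alpha)$. The microstructure enters the model through two numbers: the Darcy permeability of the capillary bed, and an effective vessel radius $b_*h$ that does not depend on the true radius. The effective radius determines the exchange coefficient that continuum models take as given. With any other fixed coefficient the error is at least of order $|\log h|^{-2}$. We also show that the total flow has random fluctuations of size $h^{1/2+o(1)}$.
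\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We derive a reduced model of blood perfusion from Stokes flow in a vascular network in which every capillary is resolved. Tissue-scale models usually keep arterioles and venules as curves and replace the capillary bed by a porous medium \cite{Pey,QR,Shi,Vid}. Ohm and Strikwerda \cite{OS1,OS2} linked three versions of this description for a single vessel of radius $\epsilon$. They proved that a 3D-3D Darcy--Stokes system, a 3D-1D Darcy--Poiseuille system and a 1D Green's function model agree up to $O(\epsilon^{1/6}|\log\epsilon|)$. An earlier error analysis, starting from two coupled Darcy problems, is given in \cite{LZ}. In these results the porous medium is assumed to reach the vessel wall, and the coefficient of the Robin condition on the wall is given.

It is next to the vessel that these assumptions are hardest to justify. An arteriole is often no thicker than the mesh of the capillary bed, and it feeds the bed through discrete offshoots. Since the pressure near a line source is logarithmic, the first few layers of capillaries contribute to the resistance at the same order as the shape of the vessel does. Peyrounette, Davit, Quintard and Lorthois \cite{Pey} found numerically that the coupling at this scale controls the accuracy of the whole computation. They correct for it with a well model in the tradition of Peaceman \cite{Pea}, who computed an equivalent well radius for the uniform square grid. Well singularities in media with periodic coefficients are analyzed in \cite{CY}. For a disordered bed, the question is whether a deterministic coupling law exists at all, and if so what it is.

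Here we answer this question for statistically isotropic beds of bounded geometry, and for any fixed family of curved, branching vessels. Seen from the tissue, a vessel and its offshoots act as a fully permeable tube of a deterministic radius $b_*h$, where $h$ is the capillary scale. The number $b_*$ is given by a cell problem for a straight vessel. It depends on the law of the microstructure, but not on the radius, curvature or branching of the vessels. With the corresponding exchange coefficient, the 1D model is accurate to an algebraic order in $h$. To our knowledge this is the first derivation of such a model, and of its coupling law, from a resolved random network.

Parts of the argument have well-known precedents. Kirchhoff's laws for Stokes flow in a fixed finite system of thin tubes are justified in \cite{MP,PP}; we need a version that is uniform over an infinite network with two tube sizes. Stokes flow in the opposite geometry, outside a thin truss, is homogenized in \cite{HH}. Quantitative homogenization away from line sources is highly developed \cite{AKM,GO}, including on percolation clusters and point clouds \cite{AV,DG}. Our proof of the bulk estimate follows Yurinskii's combination of a variance bound with H\"older regularity \cite{Yur}, together with oscillating test functions \cite{MT}. The main new step is the analysis along the vessel in section \ref{sec:radius}, where there is no separation of scales.

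Our exponent $\alpha$ comes from a Harnack inequality, and we do not claim that it is optimal. We show that it cannot exceed $1/2$ in general. We treat blood as Newtonian and walls as rigid and impermeable, and we do not allow the vessel radius to vanish at a tip.

\subsection{Setup}\label{sec:setup}
The tissue occupies $\R^3_+=\{x_3>0\}$. The vessel centerlines form a set $\Gamma$ of finitely many $C^3$ arcs, which meet only at endpoints and form disjoint trees. Tree $j$ has a \emph{root} on $\p\R^3_+$, where a single arc leaves the plane at a right angle. Its other free endpoints are \emph{tips}, and the remaining endpoints are \emph{branch points}. We write $\X(s)$ for the position of $s\in\Gamma$, and use arclength, increasing away from the root, as the coordinate on each arc. Let $d_\Gamma$ be the minimum of $1$ and the distance along $\Gamma$. We assume that for some $c_\Gamma>0$,
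\begin{equation}\label{eq:chord}
|\X(s)-\X(t)|\ge c_\Gamma\, d_\Gamma(s,t)\,,\qquad X_3(s)\ge c_\Gamma\, d_\Gamma(s,\text{roots})\,.
\end{equation}
The vessel radius is $\epsilon a(s)$, where $a$ is positive and $C^2$ on each closed arc. At root $j$ we prescribe a pressure $P_j\in[-1,1]$. We let $P(s)=P_j$ on tree $j$.

We describe the capillary bed in units of $h$. Fix a constant $\Lambda\ge2$.

\begin{definition}[Regular network]
Let $\mc O$ be $\R^3$ or $\R^3_+$. A network is a set of nodes $V\subset\mc O$ with symmetric conductances $c_{xy}\ge0$. The pairs with $c_{xy}>0$ are its edges. It is regular if
\begin{enumerate}
\item distinct nodes are at least $\Lambda^{-1}$ apart, and every point of $\mc O$ is within $\Lambda$ of a node;
\item every edge has length at most $\Lambda$ and conductance in $[\Lambda^{-1},\Lambda]$;
\item any two nodes $x,y$ are joined by a path of at most $\Lambda(1+|x-y|)$ edges.
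\end{enumerate}
\end{definition}

We write $[x]$ for the node nearest to $x\in\mc O$, breaking ties lexicographically. A function on the nodes is extended to $\mc O$ by $u(x)=u([x])$.

Let $\Net$ be a random network in $\R^3$. The vessels are surrounded by a sleeve of radius $d_0>0$ that contains no nodes. To \emph{remove} a closed set $\Sigma$ from $\Net$ is to delete all nodes within distance $d_0$ of $\Sigma$, with their edges, and then all connected components of diameter at most $\Lambda$. The capillary bed $\Net_h$ is $\Net$ with $h^{-1}\Gamma\cup\{x_3\le0\}$ removed. We write $\Net^0$ for $\Net$ with a straight line removed. We assume the following.
\begin{itemize}
\item[(H1)] The law of $\Net$ is invariant under translations and rotations.
\item[(H2)] $\Net$ is a function of independent random variables $(\omega_z)_{z\in\Z^3}$. If one $\omega_z$ is replaced by an independent copy, then the nodes outside a ball $B(z,R_z)$ and the conductances between them are unchanged. Here $R_z\ge1$ is random, and $\sup_z\Ex R_z^m<\infty$ for every $m$.
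\item[(H3)] Almost surely $\Net$ and $\Net^0$ are regular in $\R^3$, and, for each small $h$, $\Net_h$ is almost surely regular in $\R^3_+$.
\end{itemize}
An example is given in Appendix \ref{app:example}.

Divide each arc into consecutive intervals $I_k$ of length $h$, leaving out a piece of length between $\Lambda h$ and $2\Lambda h$ at either end. Let $s_k$ be the midpoint of $I_k$ and $y_k=\X(s_k)/h$. An \emph{offshoot} joins $s_k$ to the node $x_k=[y_k]$ of $\Net_h$. The offshoot resistances $\rho_k\in[\Lambda^{-1},\Lambda]$ are i.i.d.\ and independent of $\omega$.

It remains to turn this graph into a fluid domain. Let $\mu>0$ be the viscosity, and let
\begin{equation}
0<\epsilon\le h/4\,,\qquad r=\epsilon h^{1/2}\,,\qquad \delta=r/h\,,\qquad\text{so that }\epsilon\le\delta\le h^{1/2}\,.
\end{equation}
The vessels may thus be as thick as the mesh, or much thinner. The capillary radius will be of order $r$. This gives the bed a conductivity of order $\epsilon^4$, which is the scaling of \cite{OS2}.

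\begin{definition}[Admissible domain]\label{def:dom}
An admissible domain $\mc V\subset\R^3_+$ is a union of open balls and embedded open tubes with circular cross sections, with the following properties.
\begin{enumerate}
\item Each arc of $\Gamma$ carries a tube of radius $\epsilon a(s)$. Each edge $e$ of $\Net_h$ and each offshoot $e$ carries a tube about a $C^2$ curve of length $l_e\in[h/\Lambda,\Lambda h]$ and curvature at most $\Lambda/h$. Its constant radius $r_e$ satisfies
\[
\frac{\pi r_e^4}{8\mu l_e}=\epsilon^4h\,c_e\,,\qquad\text{where $c_e=1/\rho_k$ for offshoot $k$.}
\]
\item The tubes meet in pairwise disjoint \emph{junctions}. Node $x$ has a ball of radius at most $\Lambda r$, within $\Lambda h$ of $hx$. A branch point has a ball of radius at most $\Lambda\epsilon$. Offshoot $k$ starts in the slice $|s-s_k|<\epsilon$ of the vessel. Where a tube ends at a junction, its last piece, as long as its radius, lies in that junction.
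\item Call a cross section \emph{free} unless, measured along its tube, it is within $\Lambda r$ of an end of a capillary or offshoot, within $\Lambda r$ of a point $s_k$, or within $\Lambda\epsilon$ of a branch point. The closure of a free section meets no other tube and no ball. Balls and non-free pieces that belong to different junctions are disjoint.
\end{enumerate}
\end{definition}

Our results hold for any measurable choice of admissible domain. We write $B_j\subset\p\R^3_+$ for the cross section at root $j$.

\subsection{The models}
The resolved model is the Stokes system
\begin{subequations}\label{eq:stokes}
\begin{align}
-\mu\Delta\bu+\nabla\Pi=0\,,\quad \dv\bu&=0 &&\text{in }\mc V\,,\\
\bu&=0 &&\text{on }\p\mc V\setminus\textstyle\bigcup_jB_j\,,\\
\mu\,\p_{\bm n}\bu-\Pi\bm n&=-P_j\bm n &&\text{on }B_j\,,
\end{align}
\end{subequations}
with zero pressure at infinity. Its weak form is given in section \ref{sec:stokes}. The points $s_k$ and the branch points cut $\Gamma$ into segments. Let $Q^\epsilon(s)$ be the flux of $\bu$ through the free sections of the segment containing $s$. Let $\Pi_k$ be the mean of $\Pi$ over slice $k$, and let $\overline\Pi(x)$ be its mean over the ball of the node $[x/h]$.

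To state the 1D model, let $y^*$ be the reflection of $y$ in $\p\R^3_+$, and put
\begin{equation}
\mc G_\lambda(x,y)=\frac1{4\pi}\bigg(\frac1{\sqrt{|x-y|^2+\lambda^2}}+\frac1{\sqrt{|x-y^*|^2+\lambda^2}}\bigg),\qquad
\mc S_\lambda f(s)=\int_\Gamma\mc G_\lambda(\X(s),\X(t))f(t)\,dt\,.
\end{equation}
Thus $\mc G_0$ is the Neumann Green's function of $\R^3_+$. Given a permeability $\zeta>0$, a radius $\lambda>0$ and a wall resistance $\gamma>0$, the vessel pressure $p$, flow rate $Q$ and outflow per unit length $f$ satisfy
\begin{equation}\label{eq:1D}
Q=-\frac{\pi a^4}{8\mu}\frac{dp}{ds}\,,\qquad \frac{dQ}{ds}=-f\,,\qquad \gamma f=p-\zeta^{-1}\mc S_\lambda f\qquad\text{on }\Gamma\,.
\end{equation}
We require $p=P_j$ at root $j$ and $Q=0$ at the tips. At branch points $p$ is continuous and $Q$ is conserved. The tissue pressure is the Darcy pressure of the line source $f$,
\begin{equation}
q(x)=\zeta^{-1}\int_\Gamma\mc G_0(x,\X(t))f(t)\,dt\,.
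\end{equation}
For a straight vessel of constant radius $\lambda$, the kernel $\mc G_\lambda$ is the average of $\mc G_0$ around the wall. Apart from the treatment of the tip, \eqref{eq:1D} is then the 1D model of \cite{OS1,OS2}, with wall permeability $\kappa=1/(2\pi a\gamma)$. For curved vessels it is a symmetric variant of that model.

Let $M(s,t)$ be the integral of $8\mu/(\pi a^4)$ over the common part of the paths from $s$ and $t$ to their roots, and let $\mc M$ be the operator with this kernel. Then \eqref{eq:1D} is equivalent to
\begin{equation}\label{eq:A}
\mc Af=P\,,\qquad \mc A=\gamma+\zeta^{-1}\mc S_\lambda+\mc M\,.
\end{equation}
We have $\ip f{\mc Mf}=\int_\Gamma8\mu Q^2/(\pi a^4)\ge0$. Gaussians are positive definite and
\begin{equation}\label{eq:gauss}
(|x|^2+\lambda^2)^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t\lambda^2}e^{-t|x|^2}\,dt\,,
\end{equation}
so by even reflection $\mc S_\lambda$ is nonnegative and decreases with $\lambda$. Hence $\mc A\ge\gamma$, and \eqref{eq:A} has a unique solution in $L^2(\Gamma)$.

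\subsection{Theorem statements}
Our main result is the following.

\begin{theorem}[Stokes to 1D convergence]\label{thm:main}
Assume {\rm(H1)--(H3)}. There are constants $\alpha,\zeta,b_*>0$ with the following property. Fix $b>b_*$ and a bounded open set $U\subset\R^3_+$. Let $(p,Q,q)$ solve the 1D model with permeability $\zeta$ and
\begin{equation}\label{eq:law}
\lambda=bh\,,\qquad \gamma=\frac1{2\pi\zeta}\log\frac b{b_*}\,.
\end{equation}
Then for all small $h$ and all $\epsilon\le h/4$, the solution of \eqref{eq:stokes} satisfies
\begin{equation}
\Ex\Big[\sup_\Gamma|\epsilon^{-4}Q^\epsilon-Q|+\max_k|\Pi_k-p(s_k)|+\norm{\overline\Pi-q}_{L^2(U)}\Big]\le Ch^\alpha\,,
\end{equation}
with $C$ independent of $h$ and $\epsilon$. The exponent $\alpha$ depends only on $\Lambda$, the permeability $\zeta$ only on the law of $\Net$, and $b_*$ only on the laws of $\Net^0$ and $\rho_k$.
\end{theorem}

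Proposition \ref{prop:radius} gives a formula for $b_*$. An algebraic rate is what makes the theorem informative. For $P\equiv1$ the flow rates are of order $|\log h|^{-1}$, and the parameters $b$ and $\gamma$ affect them at order $|\log h|^{-2}$.

The next result shows that \eqref{eq:law} is forced, and measures the randomness that remains. For $P\equiv1$, let $\mc Q^\epsilon$ be $\epsilon^{-4}$ times the total Stokes inflow through the roots. Let $\mc Q(\lambda,\gamma)=\int_\Gamma f$ be the prediction of the 1D model with the permeability $\zeta$ of Theorem \ref{thm:main}.

\begin{theorem}[Lower bounds]\label{thm:lower}
Assume {\rm(H1)--(H3)}, let $P\equiv1$, and fix $\gamma>0$. For small $h$ the following hold, with $c>0$ independent of $h$, $\epsilon$ and $\lambda$.
\begin{enumerate}
\item If $b>b_*$ is fixed and $\gamma$ is not the value in \eqref{eq:law}, then $|\Ex\mc Q^\epsilon-\mc Q(bh,\gamma)|\ge c|\log h|^{-2}$.
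\item If $0<\lambda\le b_*h$, then $\mc Q(\lambda,\gamma)\le\Ex\mc Q^\epsilon-c|\log h|^{-2}$.
\item If $\rho_k$ is not almost surely constant and $\epsilon\le h^2$, then for every $\theta>0$,
\[
c\,h|\log h|^{-4}\le\Var\mc Q^\epsilon\le C_\theta h^{1-\theta}\,.
\]
\end{enumerate}
\end{theorem}

Continuum models take $\lambda$ to be the true vessel radius. For a constant radius $\lambda=bh>b_*h$, the two theorems say that this is correct for exactly one wall permeability, given by $\kappa a=\zeta/\log(b/b_*)$. If the vessel is thinner than $b_*h$, then part (2) says that every fixed wall permeability underestimates the perfusion. Part (3) shows that no deterministic model can achieve an exponent $\alpha>1/2$.

\subsection{Network approximation}
We pass from \eqref{eq:stokes} to \eqref{eq:1D} through the resistor network given by Poiseuille's law. On a network let
\[
\Lap u(x)=\sum_yc_{xy}\big(u(x)-u(y)\big)\,,\qquad \E(u,v)=\frac12\sum_{x,y}c_{xy}\big(u(y)-u(x)\big)\big(v(y)-v(x)\big)\,,
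\]
and let $G$ be the Green's function of $\Lap$ that vanishes at infinity. If $\epsilon^4hF_k$ is the flux through offshoot $k$, then the tissue pressure, vessel pressure and rescaled vessel flux of the resistor network are
\[
q^h(x)=\sum_kG(x/h,x_k)F_k\,,\qquad p^h_k=P(s_k)-h\sum_lM(s_k,s_l)F_l\,,\qquad Q^h(s)=h\sum_{s_k\text{ beyond }s}F_k\,.
\]
The pressure drop along offshoot $k$ is $\rho_kF_k$. With $\rho={\rm diag}(\rho_k)$, $G_{kl}=G(x_k,x_l)$ and $M_{kl}=M(s_k,s_l)$, this gives
\begin{equation}\label{eq:net}
AF=P\,,\qquad A=\rho+G+hM\ge\Lambda^{-1}\,.
\end{equation}
By the maximum principle all pressures lie in $[-1,1]$. Hence
\begin{equation}\label{eq:Fbd}
|F_k|\le2\Lambda\,.
\end{equation}

\begin{theorem}[Stokes to network convergence]\label{thm:net}
For every regular bed $\Net_h$ and every admissible domain, \eqref{eq:stokes} has a unique weak solution, and
\[
\sup_\Gamma|\epsilon^{-4}Q^\epsilon-Q^h|+\max_k|\Pi_k-p^h_k|+\norm{\overline\Pi-q^h}_{L^2(U)}\le C\delta^{1/4}\,.
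\]
If $P\equiv1$, then $\mc Q^h=h\sum_kF_k$ satisfies $|\mc Q^\epsilon-\mc Q^h|\le C\delta^{1/2}$.
\end{theorem}

We prove Theorem \ref{thm:net} in section \ref{sec:stokes}. Section \ref{sec:green} shows that $G$ differs from its continuum limit by a kernel that is summable along curves. This difference is of order one near the diagonal, and it is correlated with $F$. In section \ref{sec:radius} we show that on average it acts as a constant. The proof tests \eqref{eq:net} against the solution for a straight vessel in the same environment. The logarithmic part of the kernel then appears only in a commutator, which we control by a variance estimate based on \eqref{eq:Fbd}. Section \ref{sec:error} contains the proofs of Theorems \ref{thm:main} and \ref{thm:lower}.

Throughout, $c$ and $C$ are positive constants that may depend on the fixed data above, but not on $h$ or $\epsilon$.

\section{Proof of Theorem \ref{thm:net}}\label{sec:stokes}

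\subsection{Preliminaries}
Let $H$ be the completion of $C_c^\infty(\mc V\cup\bigcup_jB_j;\R^3)$ in the norm $\norm{\nabla\bw}_{L^2}$. A weak solution is a divergence-free $\bu\in H$ for which
\[
\mc F(\bw):=\mu\int_{\mc V}\nabla\bu:\nabla\bw-\sum_jP_j\int_{B_j}\bw\cdot\be_3
\]
vanishes on all divergence-free $\bw\in H$. It exists and is unique by the Riesz theorem. We use Bogovskii's theorem \cite[Chapter III.3]{Gal}: on a bounded Lipschitz domain, each $g\in L^2$ of mean zero is the divergence of a field in $H^1_0$ whose gradient has $L^2$ norm at most $C\norm g_{L^2}$. The constant is uniform over domains that are star-shaped with respect to a ball of comparable diameter, and so over all junctions. By passing its mean along a chain of tubes to a root, we can write any $g\in L^2$ supported in one tube or ball as $\dv\bw$ with $\bw\in H$. The pressure is defined by $\int\Pi g=\mc F(\bw)$.

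Consider the graph whose edges are the capillaries, offshoots and vessel segments. The resistance $\mathsf R_e$ is $(\epsilon^4hc_e)^{-1}$ for the first two kinds, and $\int_e8\mu/(\pi\epsilon^4a^4)\,ds$ for the third. A \emph{flow} $J$ assigns a flux to each oriented edge, and has net inflow $\sigma_v$ at junction $v$ and outflow $J_j$ at root $j$. We require that the flux vanishes at the tips, that $\sigma$ has finite support and vanishes at branch points, and that $\mc D(J)=\mc D(J,J)<\infty$, where $\mc D(J,J')=\sum_e\mathsf R_eJ_eJ'_e$. A flow is \emph{conservative} if $\sigma=0$. With $\sigma_k$ the inflow at slice $k$, put
\[
\norm J^2=\mc D(J)+\epsilon^{-4}\Big(\sum_k|\sigma_k|\Big)^2\,.
\]
The flux in a vessel segment is a sum of offshoot fluxes and of values $\sigma_k$. There are $O(h^{-1})$ offshoots, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:maxflux}
|J_e|\le C\epsilon^2\norm J\qquad\text{for every vessel segment }e\,.
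\end{equation}
Let $J^*$ be the conservative flow given by \eqref{eq:net}, and $p^*_v$ its pressure at $v$. Summation by parts and \eqref{eq:Fbd} give, for every flow $J$,
\begin{equation}\label{eq:sbp}
\mc D(J^*,J)=\sum_jP_jJ_j-\sum_v\sigma_vp^*_v\,,\qquad \mc D(J^*)\le C\epsilon^4\,.
\end{equation}
There is no term at infinity, because the pressure in the bed has finite energy and tends to zero. It is therefore an energy limit of finitely supported functions.

In a tube of radius $\mathsf r(s)$, use a parallel frame $(\be_{\rm t},\be_1,\be_2)$ and coordinates $\X(s)+y_1\be_1+y_2\be_2$. The Jacobian is $\jmath=1+O(\delta)$. Put
\[
W=\frac2{\pi\mathsf r^2}\Big(1-\frac{|y|^2}{\mathsf r^2}\Big)\,,\qquad \bm U=W\be_{\rm t}+\frac{W\mathsf r'}{\jmath\,\mathsf r}(y_1\be_1+y_2\be_2)\,.
\]
Then $\jmath\dv\bm U=\p_sW+\dv_y(W\mathsf r'y/\mathsf r)=0$. The field $\bm U$ has unit flux, vanishes on the wall, and satisfies $\nabla\bm U=\be_{\rm t}\otimes\nabla_yW+O(\delta\mathsf r^{-3})$. Among functions in $H^1_0$ of the disc with integral one, $W$ has the least Dirichlet integral, namely $8/(\pi\mathsf r^4)$.

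\subsection{Velocity ansatz}

\begin{lemma}\label{lem:lift}
{\rm(a)} For divergence-free $\bw\in H$, the fluxes through free sections form a conservative flow $J(\bw)$, and $\mc D(J(\bw))\le(1+C\delta)\mu\norm{\nabla\bw}_{L^2}^2$.

{\rm(b)} There is a linear map $\mc U$ from flows to $H$ such that $\mc UJ$ has flux $J_e$ through the free sections of $e$ outside the junctions, and
\begin{equation}\label{eq:lift}
\dv\mc UJ=-\sum_v\sigma_v\frac{1_{\mc B_v}}{|\mc B_v|}\,,\qquad
\Big|\mu\int\nabla\mc UJ:\nabla\mc UJ'-\mc D(J,J')\Big|\le C\delta^{1/2}\norm J\norm{J'}\,.
\end{equation}
Here $\mc B_v$ is the junction at $v$.
\end{lemma}

\begin{proof}
(a) Test $\dv\bw=0$ with functions that depend only on $s$ in the free parts and are constant on the non-free parts at each junction. This shows that $J(\bw)$ is well defined and conservative. On almost every free section, $\bw\cdot\be_{\rm t}$ belongs to $H^1_0$ of the disc. The minimality of $W$ then bounds $\mu\norm{\nabla\bw}^2_{L^2}$ below by $(1-C\delta)\sum_eJ_e^2\int_{\rm free}8\mu/(\pi\mathsf r^4)\,ds$. The non-free parts make up a fraction $O(\delta)$ of each capillary and offshoot. In the vessels they have total length $O(\delta)$, and there we use \eqref{eq:maxflux}. Thus they account for at most $C\delta\mc D(J(\bw))$.

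(b) In each tube take the field $\tilde J(s)\bm U$. Here $\tilde J=J_e$, except that $\tilde J$ is interpolated linearly across each slice, and falls linearly to zero over the last piece of a tube that ends at a junction. The sum $\bw_0$ of these fields has divergence supported in the junctions, with integral $-\sigma_v$ over $\mc B_v$. Adding a Bogovskii field in each junction gives the first identity in \eqref{eq:lift}.

Write $\nabla\mc UJ=\mathsf M+\mathsf E$, where $\mathsf M=J_e\,\be_{\rm t}\otimes\nabla_yW$ in the free parts and $\mathsf M=0$ elsewhere. As in (a), $\mu\int\mathsf M:\mathsf M'=\mc D(J,J')+O(\delta)\norm J\norm{J'}$. The integral of $|\mathsf E|^2$ has four contributions, whose supports have bounded overlap.
\begin{itemize}
\item The error in $\nabla\bm U$ gives $O(\delta^2)\mc D(J)$.
\item The non-free parts of capillaries and offshoots, with the Bogovskii fields they generate, give $O(r^{-3})\sum J_e^2$. This is $O(\delta)\mc D(J)$, since $\mathsf R_e$ is comparable to $hr^{-4}$ for these edges.
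\item The interpolation in slice $k$, with its Bogovskii field, gives $O(\epsilon^{-3})(J_{e}^2+\sigma_k^2)$, where $e$ is offshoot $k$. The sum over $k$ is $O(\delta)\norm J^2$.
\item The non-free parts of the vessels and the balls at branch points give $O(\delta\epsilon^{-4})\max J_e^2$, with the maximum over vessel segments. This is $O(\delta)\norm J^2$ by \eqref{eq:maxflux}.
\end{itemize}
Hence $\norm{\mathsf E}_{L^2}\le C\delta^{1/2}\norm J$. The same bounds show that the series defining $\mc UJ$ converges in $H$, and \eqref{eq:lift} follows.
\end{proof}

\subsection{Error estimate}
Let $\mathsf D=\mc D(J^*)$. Testing the Stokes equations with $\bu$ and using \eqref{eq:sbp} gives $\mu\norm{\nabla\bu}^2_{L^2}=\mc D(J^*,J(\bu))$. By Lemma \ref{lem:lift}(a), $\mu\norm{\nabla\bu}^2_{L^2}\le(1+C\delta)\mathsf D$. Testing with $\mc UJ^*$ gives $\mu\int\nabla\bu:\nabla\mc UJ^*=\mathsf D$. Together with \eqref{eq:lift}, these give
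\begin{equation}\label{eq:energyerr}
\mu\norm{\nabla(\bu-\mc UJ^*)}_{L^2}^2+\big|\mu\norm{\nabla\bu}_{L^2}^2-\mathsf D\big|\le C\delta^{1/2}\epsilon^4\,.
\end{equation}
For $P\equiv1$ the second term is $\epsilon^4|\mc Q^\epsilon-\mc Q^h|$. The bound for $Q^\epsilon$ follows by applying Lemma \ref{lem:lift}(a) and \eqref{eq:maxflux} to $\bu-\mc UJ^*$.

For the pressures, let $J$ be any flow and $\Pi_v$ the mean of $\Pi$ over $\mc B_v$. The definition of $\Pi$, with \eqref{eq:sbp}, \eqref{eq:lift} and \eqref{eq:energyerr}, gives
\[
\Big|\sum_v\sigma_v(\Pi_v-p^*_v)\Big|=\Big|\mu\int\nabla\bu:\nabla\mc UJ-\mc D(J^*,J)\Big|\le C\delta^{1/4}\epsilon^2\norm J\,.
\]
The unit flow along $\Gamma$ from a root to slice $k$ has $\norm J\le C\epsilon^{-2}$, which gives the bound for $\Pi_k$. Given $\varphi\in L^2(U)$, let $\sigma_x$ be the integral of $\varphi$ over $\{x'\in U:[x'/h]=x\}$. Take the flow in the bed with potential $-G\sigma$ and conductances $c_{xy}$. By \eqref{eq:Gbd} below,
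\[
\norm J^2=\frac1{\epsilon^4h}\sum_{x,y}G(x,y)\sigma_x\sigma_y\le\frac C{\epsilon^4}\iint_{U\times U}\frac{|\varphi(x)\varphi(y)|}{|x-y|}\le C\epsilon^{-4}\norm\varphi^2_{L^2(U)}\,.
\]
This gives the bound for $\overline\Pi$ by duality. \hfill\qedsymbol

\section{Green's function of the capillary bed}\label{sec:green}

\subsection{Key inequalities}
A regular network is roughly isometric to $\Z^3$ or $\Z^2\times\mathbb N$. It therefore has cubic volume growth and satisfies the Poincar\'e inequality on balls, with constants depending only on $\Lambda$ \cite{CS}. By Delmotte's theorem \cite{Del}, its lazy random walk has two-sided Gaussian bounds, and positive harmonic functions satisfy the Harnack inequality. We use the following standard consequences. Let $G_R$ be the Green's function of $R^{-2}+\Lap$, and let $e_u(x)=\sum_yc_{xy}|u(y)-u(x)|^2$. Then
\begin{equation}\label{eq:Gbd}
\frac c{1+|x-y|}\le G(x,y)\le\frac C{1+|x-y|}\,,\qquad 0\le G_R(x,y)\le\frac{Ce^{-c|x-y|/R}}{1+|x-y|}\,.
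\end{equation}
There is $\beta=\beta(\Lambda)\in(0,1)$ such that, if $R$ is large and $|u|+R^2|\Lap u|\le1$ in $B(x,2R)$, then
\begin{equation}\label{eq:holder}
|u(y)-u(y')|\le C\Big(\frac{1+|y-y'|}R\Big)^\beta\quad\text{for }y,y'\in B(x,R)\,,\qquad\sum_{B(x,R)}e_u\le CR\,.
\end{equation}
The last bound is the Caccioppoli inequality.

Removing a set $\Sigma$ from $\Net$ is a local operation, and it changes the network only within a bounded distance of $\Sigma$. In particular (H2) holds for $\Net_h$ and $\Net^0$, with $R_z$ increased by a constant. We denote quantities after a resampling by a prime. The Efron--Stein inequality \cite{ES} states that $\Var Y\le\frac12\sum\Ex|Y-Y'|^2$, where the sum is over the resampling of each independent variable. We use it through the next lemma, which is proved in Appendix \ref{app:resample}.

\begin{lemma}[Resampling]\label{lem:resample}
Consider any of $\Net$, $\Net^0$, $\Net_h$, and resample $\omega_z$.

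{\rm(a)} Let $v$ be a function on $V$, and let $u$ be a function on $V\cup V'$ with increments at most $1$ along the edges of both networks. Then
\[
|\E'(u,v)-\E(u,v)|^2\le CR_z^3\sum_{B(z,CR_z)}e_v\,.
\]

{\rm(b)} Suppose that $|Y-Y'|^2\le R_z^3\sum_{B(z,CR_z)}\mathsf m$ for every $z$, where $\mathsf m\ge0$ is a random function on $V$. Suppose that for some deterministic $x_0$, $N$ and $R\ge1$,
\[
\sum_{|x-x_0|\ge t}\mathsf m(x)\le N\min(1,R/t)\qquad\text{for all }t\ge0\,.
\]
Then $\sum_z\Ex|Y-Y'|^2\le C_\theta NR^\theta$ for every $\theta>0$.
\end{lemma}

\subsection{Correctors}
On the full network $\Net$, for large $R$, define
\[
\xi(x)=R^{-2}\sum_yG_R(x,y)\,y\,,\qquad\phi(x)=\xi(x)-x\,,\qquad \bm j(x)=\frac12\sum_yc_{xy}\big(\xi(y)-\xi(x)\big)\otimes(y-x)\,.
\]
Then $R^{-2}\phi+\Lap\xi=0$, and $|\phi|\le CR$ by \eqref{eq:Gbd}. Applying \eqref{eq:holder} to $\xi-x_0$, we get, for every $x_0$,
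\begin{equation}\label{eq:xi}
e_\xi\le CR^{2-2\beta}\,,\qquad\sum_{B(x_0,R)}e_\xi\le CR^3\,.
\end{equation}
By (H1), there is a scalar $\zeta_R$ with $\Ex\sum_{x\in S}\bm j(x)=\zeta_R|S|\,{\rm Id}$ for every bounded Borel set $S$. By \eqref{eq:xi}, $|\zeta_R|\le C$.

\begin{lemma}\label{lem:corr}
For every $x_0\in\R^3$ and every cube $S$ of side $n\in[1,R]$ centered at $x_0$,
\[
\Ex|\phi(x_0)|^2\le CR^{2-\beta}\,,\qquad\Ex\Big|\sum_{x\in S}\bm j(x)-\zeta_Rn^3\,{\rm Id}\Big|^2\le CR^{2-\beta}n^3\,.
\]
\end{lemma}

\begin{proof}
Rotation invariance gives $\Ex\,\xi([x_0])=x_0$, so it suffices to bound variances. We argue componentwise, and take $n=1$ for the first estimate. Each quantity has the form $Y=\Theta(\xi)$, where $\Theta(u)$ is either $u([x_0])$ or a sum with bounded coefficients of the increments of $u$ along edges at $S$.

Let $\E_R(u,v)=\E(u,v)+R^{-2}\sum uv$, and let $v$ solve $\E_R(v,\cdot)=\Theta$. Test this equation with $e^{c|x-x_0|/R}v$, truncating the weight, and use $G_R\le C$ in the first case. For small $c$ we obtain
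\begin{equation}\label{eq:agmon}
\sum_xe^{c|x-x_0|/R}\big(e_v+R^{-2}v^2\big)\le Cn^3\,.
\end{equation}

Resample $\omega_z$, and let $u(x)=x+\phi'(x)$ on $V\cup V'$. Its increments are $O(R^{1-\beta})$ by \eqref{eq:xi}. The equations for $v$ and $\phi$ give
\[
\Theta(u)-\Theta(\xi)=\E_R(v,\phi'-\phi)=\E(v,u)+R^{-2}\sum_Vv\phi'\,.
\]
The same expression formed in the resampled network vanishes, by the equation for $\phi'$. Subtract it, and use Lemma \ref{lem:resample}(a) and $|\phi'|\le CR$. Also, $|\Theta'(u)-\Theta(u)|$ is at most $CR^{1-\beta}$ times the number of nodes of $B(z,CR_z)$ within distance $C$ of $S$. Thus the first hypothesis of Lemma \ref{lem:resample}(b) holds with
\[
\mathsf m=CR^{2-2\beta}\big(e_v+R^{-2}v^2+1_{\{\dist(\cdot,S)\le C\}}\big)\,.
\]
The second holds with $N=CR^{2-2\beta}n^3$ by \eqref{eq:agmon}. Take $\theta=\beta$.
\end{proof}

\subsection{Darcy's law}
In this subsection the network is $\Net_h$, with $\mc O=\R^3_+$, or $\Net^0$, with $\mc O=\R^3$. In the second case all reflected terms are omitted, including the one in $\mc G_0$.

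\begin{lemma}\label{lem:weak}
Let $R$ be large. Let $\varphi\in C^3(\overline{\mc O})$ be deterministic and supported in a ball of radius $R$, with $|\nabla^k\varphi|\le R^{-k}$ for $k\le3$ and $\p_3\varphi=0$ on $\p\mc O$. Let $v$ be a random function on the nodes with $|v|+R^2|\Lap v|\le1$. Then
\[
\Ex\Big|\E(v,\varphi)+\zeta_R\int_{\mc O}v\,\Delta\varphi\Big|\le CR^{1-\beta/15}\,.
\]
\end{lemma}

\begin{proof}
Let $t=R^{-2\beta/15}$. Take a cutoff $\vartheta$ that vanishes within distance $tR$ of the removed set, equals $1$ beyond distance $3tR$, and satisfies $|\nabla^k\vartheta|\le C(tR)^{-k}$. We take it to be the product of one factor for the plane and one for the curves. In a ball of radius $2R$, the transition regions of these factors have volumes $O(tR^3)$ and $O(t^2R^3)$. Put $\bb=\vartheta\nabla\varphi$, so that $|\nabla^k\bb|\le Ct^{-k}R^{-1-k}$ for $k\le2$. Near the support of $\bb$ the network coincides with $\Net$. All $O(\cdot)$ terms below are bounds on the expected absolute value.

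Let $w=\varphi+\bb\cdot\phi$. By Lemma \ref{lem:corr} and \eqref{eq:xi}, $\Ex\sum_{B(x_0,1)}|\phi|^2\le CR^{2-\beta}$ for every $x_0$. Hence
\[
\E(v,w)-\E(v,\varphi)=\sum(\Lap v)\,\bb\cdot\phi=O(R^{1-\beta/2})\,.
\]
Write $Du=u(y)-u(x)$ on an oriented edge $(x,y)$. Then
\[
Dw=\bb(x)\cdot D\xi+\big[D\varphi-\bb(x)\cdot(y-x)\big]+\phi(y)\cdot D\bb\,.
\]
The bracket is $O(R^{-2})$ where $\vartheta=1$, and $O(R^{-1})$ elsewhere. By \eqref{eq:holder}, $Dv$ has $\ell^2$ norm $O(R^{1/2})$ near the support of $\varphi$. So the last two terms contribute $O(t^{1/2}R+t^{-1}R^{1-\beta/2})$ to $\E(v,w)$.

In the first term we use $Dv\,\bb(x)=D(v\bb)-v(y)D\bb$. We have
\[
\E(v\bb,\xi)=-R^{-2}\sum v\,\bb\cdot\phi=O(R^{1-\beta/2})\,.
\]
Exchanging $x$ and $y$, expanding $D\bb$ and using \eqref{eq:xi}, we also have
\[
\frac12\sum_{x,y}c_{xy}v(y)\,D\bb\cdot D\xi=\sum_xv\,\nabla\bb:\bm j+O(t^{-2})\,.
\]

Now divide space into cubes of side $n=R^{2/3}$, which is much smaller than $tR$. On each cube, $v\nabla\bb$ has size $O(t^{-1}R^{-2})$, and by \eqref{eq:holder} its oscillation is $O(t^{-2}R^{-2-\beta/3})$. Freeze it on each cube. The sum of $|\bm j|$ over the cubes that meet the support of $\bb$ is $O(R^3)$ by \eqref{eq:xi}. So Lemma \ref{lem:corr} gives
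\[
\sum_xv\,\nabla\bb:\bm j=\zeta_R\int v\dv\bb+O\big(t^{-2}R^{1-\beta/3}+t^{-1}R^{1-\beta/2}\big)\,.
\]
Finally, $\dv\bb-\Delta\varphi=(\vartheta-1)\Delta\varphi+\nabla\vartheta\cdot\nabla\varphi$ has $L^1$ norm $O(tR)$. Near the curves this follows from the volume bound. Near the plane we also use $|\p_3\varphi|\le x_3R^{-2}$. By the choice of $t$, all errors are $O(R^{1-\beta/15})$.
\end{proof}

\begin{proposition}\label{prop:green}
The limit $\zeta=\lim_{R\to\infty}\zeta_R$ exists and is positive. There is $\alpha_1=\alpha_1(\Lambda)\in(0,1/4]$ such that for all $x,y\in\mc O$ with $|x-y|\ge1$,
\[
\Ex\big|G(x,y)-\zeta^{-1}\mc G_0(x,y)\big|\le C|x-y|^{-1-\alpha_1}\,.
\]
\end{proposition}

\begin{proof}
We may assume that $L=|x-y|$ is large. Let $\tau=L^{-\beta/210}$ and $R\in[L/\tau,2L/\tau]$. Let $\eta$ be a radial mollifier of radius $\tau L$. Then $\eta_x=\eta(\cdot-x)+\eta(\cdot-x^*)$ is a probability density on $\mc O$, supported within $\tau L$ of $x$. Let $\varphi_0$ be the Newtonian potential of $\eta$, cut off radially between the radii $L/(2\tau)$ and $L/\tau$. Put
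\[
v=\int_{\mc O}G(x',\cdot)\,\eta_x(x')\,dx'\,,\qquad\varphi=\varphi_0(\cdot-y)+\varphi_0(\cdot-y^*)\,.
\]
Then $|v|+R^2|\Lap v|\le C\tau^{-5}L^{-1}$, and $R^k|\nabla^k\varphi|\le C\tau^{-7}L^{-1}$ for $k\le3$. Moreover,
\[
\E(v,\varphi)=\int_{\mc O}\varphi([x'])\,\eta_x(x')\,dx'=\mc G_0(x,y)+O(\tau/L)\,.
\]
The function $-\Delta\varphi-\eta_y$ is $O((\tau/L)^3)$, and in $\mc O$ it is supported in $B(y,L/\tau)$. Hence \eqref{eq:Gbd} and \eqref{eq:holder} give $-\int v\Delta\varphi=G(x,y)+O(\tau^\beta/L)$. By Lemma \ref{lem:weak},
\[
\Ex|\mc G_0(x,y)-\zeta_RG(x,y)|\le CL^{-1}\big(\tau^\beta+\tau^{-13}L^{-\beta/15}\big)\le C\tau^\beta L^{-1}\,.
\]
Both $G$ and $\mc G_0$ are comparable to $1/L$. It follows that $\zeta_R\ge c$ for large $R$, and that $\zeta_R$ varies by at most $C\tau^\beta$ over $[L/\tau,2L/\tau]$. Summing over dyadic scales shows that $\zeta_R$ converges at an algebraic rate, which completes the proof.
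\end{proof}

\section{The effective radius}\label{sec:radius}
Fix $b>0$. We split the matrix in \eqref{eq:net} as $A=\rho+B+T$, where $T$ is the deterministic matrix
\begin{equation}\label{eq:T}
T_{kl}=\frac1h\int_{I_k}\int_{I_l}\Big(\zeta^{-1}\mc G_{bh}(\X(s),\X(t))+M(s,t)\Big)\,ds\,dt\,.
\end{equation}
By Proposition \ref{prop:green} and \eqref{eq:chord},
\begin{equation}\label{eq:B}
\Ex|B_{kl}|\le C(1+|y_k-y_l|)^{-1-\alpha_1}\,,\qquad|T_{kl}|\le C(1+|y_k-y_l|)^{-1}\,.
\end{equation}
A ball of radius $t$ contains $O(1+t)$ of the points $y_l$, so the first bound is summable in $l$. Put
\[
g=P-TF=(\rho+B)F\,,\qquad\text{so that }|\Ex g_k|\le C\,.
\]
The 1D model corresponds to the relation $g=\gamma F$. We will prove this relation for local averages of the expected values. In this section $\ip\cdot\cdot$ and $|\cdot|$ are the Euclidean inner product and norm on vectors indexed by offshoots.

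\subsection{The straight vessel}
Let $y^0_k$, $k\in\Z$, be points at unit spacing on the line removed in $\Net^0$. Let $G^0$ be the Green's function of $\Net^0$, and $G^0_{kl}=G^0(y^0_k,y^0_l)$. For a finite set $S\subset\Z$, let $\chi^S$ solve $(\rho+G^0)\chi^S=1$ on $S$, and extend it by zero. These are the offshoot fluxes when the vessel pressure is held at $1$, so $0\le\chi^S\le\Lambda$. By (H1), their law does not depend on the line and is covariant under shifts of $\Z$. For an integer $R\ge2$ we write $\chi^R$ when $S=\{|k|\le R\}$. Define
\[
T^0_{kl}=\frac1{4\pi\zeta}\int_0^1\!\!\int_0^1\frac{ds\,dt}{\sqrt{(k-l+s-t)^2+b^2}}\,,\qquad B^0=G^0-T^0\,,\qquad g^R=1-T^0\chi^R\,,
\]
and
\begin{equation}\label{eq:gammaR}
m_R=\Ex\chi^R_0\,,\qquad\gamma_R(b)=\frac{\Ex g^R_0}{m_R}\,.
\end{equation}
The bounds \eqref{eq:B} hold for $B^0$ and $T^0$. On $S$ we have $g^R=(\rho+B^0)\chi^R$, so $|\Ex g^R_k|\le C$ there.

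\begin{lemma}\label{lem:straight}
We have $m_R\ge c/\log R$ and $|\gamma_R|\le C\log R$. For $|k|\le R/2$,
\[
|\Ex\chi^R_k-m_R|\le\frac{C|k|}R\,,\qquad|\Ex g^R_k-\gamma_Rm_R|\le\frac{C|k|\log R}R\,.
\]
\end{lemma}

\begin{proof}
Add one index $i$ to $S$. The change $w$ in the pressure of the bed tends to zero at infinity and satisfies
\[
\Lap w+\sum_{k\in S}\rho_k^{-1}w(y^0_k)\,1_{[y^0_k]}=\chi^{S\cup\{i\}}_i\,1_{[y^0_i]}\,.
\]
By the maximum principle, $0\le w\le\Lambda G^0(\cdot,y^0_i)$. Therefore
\begin{equation}\label{eq:mono}
0\le\chi^S_k-\chi^{S\cup\{i\}}_k\le C(1+|k-i|)^{-1}\qquad\text{for }k\in S\,.
\end{equation}
Shifting $\{|k|\le R\}$ by one adds an index at one end and removes an index at the other. So the increment $\Ex\chi^R_{k+1}-\Ex\chi^R_k$ is at most $C(1+||k|-R|)^{-1}$ in absolute value, and it vanishes for $|k|>R+1$. Convolving with $T^0$ gives $|\Ex g^R_{k+1}-\Ex g^R_k|\le CR^{-1}\log R$ for $|k|\le R/2$. This proves the two displayed bounds.

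Let $S=\{|k|\le R^2\}$. The Cauchy--Schwarz inequality and \eqref{eq:Gbd} give
\[
\sum_k\chi^S_k=\ip1{(\rho+G^0)^{-1}1}\ge\frac{|S|^2}{\ip1{(\rho+G^0)1}}\ge\frac{cR^2}{\log R}\,.
\]
By \eqref{eq:mono} and shift covariance, $\Ex\chi^S_k\le m_R$ whenever $|k|\le R^2-R$. The other indices contribute $O(R)$. So $m_R\ge c/\log R$ for large $R$, and then for all $R$ because $m_R$ is nonincreasing. The bound on $\gamma_R$ follows.
\end{proof}

\subsection{Fluctuations}
Averages of the offshoot fluxes fluctuate almost as little as if the fluxes were independent.

\begin{lemma}\label{lem:var}
For every deterministic vector $\eta$ and every $\theta>0$,
\[
\Var\ip\eta F\le C_\theta h^{-\theta}|\eta|^2\,,\qquad\Var\ip\eta{\chi^R}\le C_\theta R^\theta|\eta|^2\,.
\]
\end{lemma}

\begin{proof}
We prove the first bound, with $R=1/h$. The second has the same proof with $M=0$. Let $Z=A^{-1}\eta$ and $v=\sum_kG(\cdot,x_k)Z_k$. Then $|Z|\le\Lambda|\eta|$ and $\E(v,v)=\ip Z{GZ}\le\Lambda|\eta|^2$. For $|x|\ge CR$ we have $|v(x)|\le CR^{1/2}|\eta|/|x|$. The Caccioppoli inequality on dyadic shells then shows that
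\[
\mathsf m(x)=e_v(x)+\sum_{k:\,x_k=x}Z_k^2\qquad\text{satisfies}\qquad\sum_{|x|\ge t}\mathsf m(x)\le C|\eta|^2\min(1,R/t)\,.
\]

After any resampling, $\ip\eta{F'-F}=\ip Z{(A-A')F'}$. If $\rho_k$ is resampled, this is $O(|Z_k|)$ by \eqref{eq:Fbd}. Suppose that $\omega_z$ is resampled, and let $u=\sum_kG'(\cdot,x'_k)F'_k$ be the new pressure in the bed. Then $|u|\le1$, and
\[
\E'(u,v)=\sum_kF'_kv(x'_k)\,,\qquad\E(u,v)=\sum_kZ_ku(x_k)\,.
\]
It follows that
\begin{align*}
\ip\eta{F'-F}&=\sum_kF'_kv(x_k)-\sum_kZ_ku(x'_k)\\
&=\E'(u,v)-\E(u,v)+\sum_kF'_k\big(v(x_k)-v(x'_k)\big)+\sum_kZ_k\big(u(x_k)-u(x'_k)\big)\,.
\end{align*}
Only indices with $x_k\ne x'_k$ contribute to the last two sums. For these, $x_k\in B(z,CR_z)$ and $|x_k-x'_k|\le2\Lambda$. By Lemma \ref{lem:resample}(a) and \eqref{eq:Fbd}, the square of the right side is at most $CR_z^3\sum_{B(z,CR_z)}\mathsf m$. Lemma \ref{lem:resample}(b) and the Efron--Stein inequality finish the proof.
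\end{proof}

\subsection{Local exchange law}
Let $\Gamma_d$ be the set of points of $\Gamma$ at arclength distance more than $d$ from the ends of their arc.

\begin{lemma}\label{lem:compare}
Let $\ell$ be a large integer and $\psi_k=(1-|k|/\ell)_+$. Consider either of the following situations.
\begin{enumerate}
\item $\ell=\lfloor R^{1/2}\rfloor$, and $(F,g)$ stands for $(\chi^{R'},g^{R'})$ with $R\le R'\le2R$.
\item $\ell=\lfloor h^{-1/10}\rfloor$, $R=\ell^2$, and $(F,g)$ is the solution of \eqref{eq:net}. The offshoots on one arc are numbered consecutively, with $s_0\in\Gamma_{h^{1/2}}$.
\end{enumerate}
Then $|\ip\psi{\Ex g-\gamma_R\,\Ex F}|\le C\ell^{1-\alpha_1}\log\ell$.
\end{lemma}

\begin{proof}
Let $K=\{|k|\le2\ell\}$, and write $\chi=\chi^R$ and $g^0=g^R$.

\emph{Step 1: Coupling.} We construct both systems from the same $\omega$ and the same $\rho_k$, so that
\begin{equation}\label{eq:couple}
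\Ex|B_{kl}-B^0_{kl}|+|T_{kl}-T^0_{kl}|\le C\ell^{-2}\qquad\text{for }k,l\in K\,.
\end{equation}
In case (1) we use the same line, and $B=B^0$, $T=T^0$. In case (2) we use the tangent line to $h^{-1}\Gamma$ at $y_0$, with $y^0_0=y_0$ and the same orientation. By \eqref{eq:chord}, the plane and the other arcs are at distance at least $ch^{-1/2}\gg R$ from $y_0$. So $|T_{kl}-T^0_{kl}|\le Ch^{1/2}$ on $K\times K$.

In $B(y_0,R)$ the curve is within $ChR^2$ of the line, so the two sleeves differ by a set of volume $O(hR^3)$. By (H1), this set contains a node of $\Net$ with probability $O(hR^3)$. If it contains none, then $\Net_h$ and $\Net^0$ coincide in $B(y_0,R-C)$. In that event, for $x\in B(y_0,C\ell)$, the function $G(x,\cdot)-G^0(x,\cdot)$ is harmonic in $B(y_0,R/2)$. It is therefore $O(1/R)$ there, by \eqref{eq:Gbd} and the maximum principle.

In the same event, $y_k$ and $y^0_k$ have the same nearest node, unless the segment between them meets the bisecting plane of two nodes of $\Net$ within distance $C$. There are boundedly many such planes. Averaging over translations in a unit cube shows that this has probability at most $C|y_k-y^0_k|\le Ch\ell^2$. Since $hR^3\le\ell^{-4}$, we obtain \eqref{eq:couple}.

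\emph{Step 2: Reciprocity.} Use $g=(\rho+B)F$ and $g^0=(\rho+B^0)\chi$. The terms with $\rho$ cancel, and
\[
\ip{\psi\chi}g-\ip{\psi F}{g^0}=\sum_{k,l\in K}\chi_k\big(\psi_kB_{kl}-\psi_lB^0_{kl}\big)F_l+\sum_{k\in K,\,l\notin K}\psi_k\big(\chi_kB_{kl}F_l-F_kB^0_{kl}\chi_l\big)\,.
\]
Both $F$ and $\chi$ are bounded, and $|\psi_k-\psi_l|\le|k-l|/\ell$. So \eqref{eq:B} and \eqref{eq:couple} give
\begin{equation}\label{eq:recip}
\Ex\big|\ip{\psi\chi}g-\ip{\psi F}{g^0}\big|\le C\ell^{1-\alpha_1}\,.
\end{equation}

\emph{Step 3: Decorrelation.} Now use $g=P-TF$ and $g^0=1-T^0\chi$. With $\tilde F=F-\Ex F$ and $\tilde\chi=\chi-\Ex\chi$,
\[
\Ex\big[\ip{\psi\chi}g-\ip{\psi F}{g^0}\big]=\ip{\psi\,\Ex\chi}{\Ex g}-\ip{\psi\,\Ex F}{\Ex g^0}-\Ex\mc C\,,
\]
where
\[
\mc C=\sum_{k\in K}\tilde\chi_k\sum_{l\in K}\big(\psi_kT_{kl}-\psi_lT^0_{kl}\big)\tilde F_l+\sum_{k\in K}\psi_k\tilde\chi_k\sum_{l\notin K}T_{kl}\tilde F_l-\sum_{k\in K}\psi_k\tilde F_k\sum_{l\notin K}T^0_{kl}\tilde\chi_l\,.
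\]
In the first term the singularity of the kernel cancels: by \eqref{eq:B} and \eqref{eq:couple}, its coefficients are $O(1/\ell)$. In the other two terms, $\psi_k\ne0$ and $l\notin K$ force the two offshoots to be at least $c\ell$ apart. So each inner sum that contributes has deterministic coefficients with sum of squares $O(1/\ell)$. Lemma \ref{lem:var}, with $\theta=1/20$, bounds its variance by $C\ell^{-1/2}$. The outer factors are bounded, so $\Ex|\mc C|\le C\ell^{3/4}$.

\emph{Step 4: Conclusion.} Since $R\ge\ell^2$, Lemma \ref{lem:straight} gives $\Ex\chi_k=m_R+O(\ell^{-1})$ and $\Ex g^0_k=\gamma_Rm_R+O(\ell^{-1}\log\ell)$ on the support of $\psi$. Both $\Ex g$ and $\Ex F$ are bounded there. With \eqref{eq:recip} and Step 3 this gives
\[
m_R\,|\ip\psi{\Ex g-\gamma_R\,\Ex F}|\le C\ell^{1-\alpha_1}\,.
\]
It remains to divide by $m_R\ge c/\log\ell$.
\end{proof}

\begin{proposition}[Effective radius]\label{prop:radius}
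For each $b>0$ the limit $\gamma(b)=\lim_{R\to\infty}\gamma_R(b)$ of \eqref{eq:gammaR} exists, and
\[
\gamma(b)=\frac1{2\pi\zeta}\log\frac b{b_*}\,,\qquad\text{where } b_*:=e^{-2\pi\zeta\gamma(1)}\,.
\]
In case {\rm(2)} of Lemma \ref{lem:compare},
\begin{equation}\label{eq:exchange}
\ell^{-1}\big|\ip\psi{\Ex g-\gamma(b)\,\Ex F}\big|\le Ch^{\alpha_1/20}\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_k\psi_k=\ell$. In case (1) of Lemma \ref{lem:compare}, Lemma \ref{lem:straight} therefore gives
\[
\ip\psi{\Ex g-\gamma_R\,\Ex F}=\ell\,m_{R'}(\gamma_{R'}-\gamma_R)+O(\log\ell)\,.
\]
Hence $|\gamma_{R'}-\gamma_R|\le CR^{-\alpha_1/2}\log^2R$ for $R\le R'\le2R$. Summing over dyadic scales shows that the limit exists, and that $|\gamma(b)-\gamma_R(b)|$ satisfies the same bound. Case (2) now gives \eqref{eq:exchange}.

Let $\Delta_l$ be the value of $T^0_{0l}$ for radius $1$ minus its value for radius $b$. Then $|\Delta_l|\le C(1+|l|)^{-3}$, and
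\[
\sum_{l\in\Z}\Delta_l=\frac1{4\pi\zeta}\int_\R\Big(\frac1{\sqrt{t^2+1}}-\frac1{\sqrt{t^2+b^2}}\Big)dt=\frac{\log b}{2\pi\zeta}\,.
\]
By Lemma \ref{lem:straight}, $\gamma_R(b)-\gamma_R(1)=m_R^{-1}\sum_l\Delta_l\,\Ex\chi^R_l=\sum_l\Delta_l+O(R^{-1}\log R)$. Letting $R\to\infty$ gives the formula for $\gamma(b)$.
\end{proof}

\section{Error estimate}\label{sec:error}
Fix $b>b_*$, and let $\mc A$ be the operator \eqref{eq:A} with the parameters \eqref{eq:law}. Inner products are now those of $L^2(\Gamma)$. Call $\varphi:\Gamma\to\R$ a \emph{test function} if its supremum norm and its total variation on each arc are at most $1$.

\subsection{Properties of the 1D model}
The residual \eqref{eq:exchange} is small only after averaging over $\ell$ offshoots. We therefore need to know that solutions of the 1D model vary little on that scale. We compare a minimizer with its perturbation by a change of variables, in the spirit of \cite{Sav}.

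\begin{lemma}\label{lem:reg}
Let $\varphi$ be a test function, $w=\mc A^{-1}\varphi$ and $d=h^{1/2}$. Then $\norm w_{L^2(\Gamma)}\le C$, and
\[
\norm{w(\cdot+y)-w}^2_{L^2(\Gamma_d)}\le Ch^{1/3}\qquad\text{for }|y|\le2h^{9/10}\,.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\mc A\ge\gamma$. On each arc let
\[
\Phi(s)=s+y\min\big(1,\dist(s,\text{ends})/d\big)\,,\qquad\tau=|y|/d\le2h^{2/5}\,.
\]
Then $\Phi$ maps each arc onto itself, and $|\Phi'-1|\le\tau$. The displacement $\X\circ\Phi-\X$ vanishes at the ends of all arcs, and its derivative is $O(\tau)$. By \eqref{eq:chord}, applying $\Phi$ to $s$ and $t$ changes both $|\X(s)-\X(t)|$ and $|\X(s)-\X(t)^*|$ by a factor $1+O(\tau)$. So it changes $\mc G_{bh}(\X(s),\X(t))$ by such a factor, and it changes $M(s,t)$ by $O(\tau)$.

Let $\tilde w=(w\circ\Phi)\,\Phi'$. We have $\int_\Gamma\mc G_{bh}(\X(s),\X(t))\,dt\le C|\log h|$. A change of variables and Schur's test give
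\[
|\ip{\tilde w}{\mc A\tilde w}-\ip w{\mc Aw}|\le C\tau|\log h|\,,\qquad|\ip\varphi{\tilde w-w}|=|\ip{\varphi\circ\Phi^{-1}-\varphi}w|\le C|y|^{1/2}\,.
\]
Since $\mc Aw=\varphi$,
\[
\gamma\norm{\tilde w-w}^2_{L^2}\le\ip{\tilde w-w}{\mc A(\tilde w-w)}=\ip{\tilde w}{\mc A\tilde w}-\ip w{\mc Aw}-2\ip\varphi{\tilde w-w}\le Ch^{1/3}\,.
\]
On $\Gamma_d$ we have $\tilde w=w(\cdot+y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We identify a vector indexed by offshoots with the function that equals its $k$th entry on $I_k$ and vanishes elsewhere. Let $\alpha_2=\alpha_1/20$. We claim that for every test function $\varphi$,
\begin{equation}\label{eq:weakconv}
\Ex\,|\ip\varphi{F-f}|\le Ch^{\alpha_2}\,.
\end{equation}
By Lemma \ref{lem:var}, $\Var\ip\varphi F\le C_\theta h^{1-\theta}$. So it suffices to estimate
\[
\ip\varphi{f-\Ex F}=\ip w{\mc R}\,,\qquad w=\mc A^{-1}\varphi\,,\qquad\mc R=P-\mc A\,\Ex F\,.
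\]
By \eqref{eq:Fbd}, $|\mc R|\le C|\log h|$. By \eqref{eq:T}, the mean of $\mc R$ over $I_k$ is exactly $\Ex g_k-\gamma\,\Ex F_k$.

Let $d=h^{1/2}$ and $\ell=\lfloor h^{-1/10}\rfloor$. Let $w_k$ be the mean of $w$ over $I_k$, and let $\psi^k$ be the function $\psi$ of Lemma \ref{lem:compare} centered at offshoot $k$. Put
\[
\hat w=\ell^{-1}\sum_{k:\,s_k\in\Gamma_d}w_k\psi^k\,.
\]
By \eqref{eq:exchange}, $|\ip{\hat w}{\mc R}|\le Ch^{\alpha_2}\,h\sum_k|w_k|\le Ch^{\alpha_2}$. For $s\in\Gamma_{2d}$, the value $\hat w(s)$ is an average of $w(s+y)$ over $|y|\le2\ell h$, with density at most $1/(\ell h)$. So Lemma \ref{lem:reg} gives $\norm{\hat w-w}_{L^2(\Gamma_{2d})}\le Ch^{1/6}$. On the rest of $\Gamma$, both $w$ and $\hat w$ have $L^1$ norm $O(d^{1/2})$. Therefore $|\ip{w-\hat w}{\mc R}|\le Ch^{1/6}|\log h|$, and \eqref{eq:weakconv} follows.

Take $\varphi$ to be the indicator function of the part of $\Gamma$ beyond $s$. Then \eqref{eq:weakconv} gives $\Ex|Q^h(s)-Q(s)|\le Ch^{\alpha_2}$. On each arc, $|Q^h(s)-Q^h(t)|\le C(|s-t|+h)$ and $|Q(s)-Q(t)|\le C|s-t|^{1/2}$. Summing over a grid of spacing $h^{\alpha_2/2}$, we get
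\[
\Ex\sup_\Gamma|Q^h-Q|\le Ch^{\alpha_2/4}\,.
\]
The same bound holds for $\max_k|p^h_k-p(s_k)|$, because both pressures are obtained by integrating the corresponding flux from the root.

For the tissue pressure, let $x\in U$ and $D=\dist(x,\Gamma)$. Since $|q^h|\le1$ and $\norm f_{L^2}\le C$, we always have $|q^h(x)-q(x)|\le CD^{-1/2}$. If $D\ge Ch$, then Proposition \ref{prop:green} and \eqref{eq:Fbd} give
\[
\Ex\big|q^h(x)-\zeta^{-1}\ip{\mc G_0(x,\X(\cdot))}F\big|\le C\sum_k|x/h-y_k|^{-1-\alpha_1}\le C(h/D)^{\alpha_1}\,.
\]
The function $cD\,\mc G_0(x,\X(\cdot))$ is a test function. So \eqref{eq:weakconv} yields $\Ex|q^h(x)-q(x)|\le Ch^{\alpha_2}/D$. For $D\le Ch$ this already follows from the deterministic bound. Multiplying the two bounds gives $\Ex|q^h(x)-q(x)|^2\le Ch^{\alpha_2}D^{-3/2}$, which is integrable over $U$.

These estimates and Theorem \ref{thm:net}, with $\delta\le h^{1/2}$, prove Theorem \ref{thm:main} with $\alpha=\alpha_2/4$. \hfill\qedsymbol

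\subsection{Proof of Theorem \ref{thm:lower}}
We have $\mc Q(\lambda,\gamma)=\ip1{\mc A^{-1}1}$. For fixed $b$, and for $\gamma$ in a compact subset of $(0,\infty)$, the Cauchy--Schwarz inequality gives
\[
\mc Q(bh,\gamma)\ge\frac{|\Gamma|^2}{\ip1{\mc A1}}\ge\frac c{|\log h|}\,,\qquad\p_\gamma\mc Q(bh,\gamma)=-\norm f^2_{L^2}\le-\frac{\mc Q^2}{|\Gamma|}\le-\frac c{|\log h|^2}\,.
\]
By Theorem \ref{thm:main}, $\Ex\mc Q^\epsilon=\mc Q(bh,\gamma(b))+O(h^\alpha)$ for $b>b_*$. This proves (1).

For (2), choose $b>b_*$ with $\gamma(b)=\gamma/2$. By \eqref{eq:gauss}, $\mc Q$ increases with $\lambda$. Hence
\[
\mc Q(\lambda,\gamma)\le\mc Q(bh,\gamma)\le\mc Q(bh,\gamma(b))-c|\log h|^{-2}\,.
\]

For (3), Theorem \ref{thm:net} gives $|\mc Q^\epsilon-\mc Q^h|\le Ch^{3/4}$, so it suffices to consider $\mc Q^h$. The upper bound is Lemma \ref{lem:var}. For the lower bound we project onto the single variables $\rho_k$, as in \cite{WA}. Resampling $\rho_k$ changes $\mc Q^h$ by $h(\rho_k-\rho'_k)F_kF'_k$. By the Schur complement formula, $F_k=Y_1/(\rho_k+Y_2)$, where $Y_1$ and $Y_2\ge0$ do not depend on $\rho_k$. Thus $F_kF'_k$ and $F_k^2$ are both comparable to $Y_1^2/(1+Y_2)^2$, and
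\[
-\Cov(\mc Q^h,\rho_k)=\frac h2\,\Ex\big[(\rho_k-\rho'_k)^2F_kF'_k\big]\ge ch\,\Ex F_k^2\,.
\]
The centered variables $\rho_k$ are orthogonal, and there are $O(1/h)$ of them. Bessel's inequality and the Cauchy--Schwarz inequality give
\[
\Var\mc Q^h\ge ch^2\sum_k(\Ex F_k^2)^2\ge ch\Big(h\sum_k\Ex F_k^2\Big)^2\ge ch\,(\Ex\mc Q^h)^4\ge ch|\log h|^{-4}\,.
\]
This completes the proof. \hfill\qedsymbol

\appendix
\section{Resampling and examples}

\subsection{Proof of Lemma \ref{lem:resample}}\label{app:resample}
(a) Only edges with an endpoint in $B(z,R_z)$ contribute to the difference, and there are $O(R_z^3)$ of them. For an edge $(x,y)$ of either network, the nodes of $V$ nearest to $x$ and $y$ are joined by a path of bounded length. So $|v(y)-v(x)|^2\le C\sum_{B(x,C)}e_v$. The Cauchy--Schwarz inequality gives the claim.

(b) We may assume $\theta<1$. By (H2) and a union bound, the variable
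\[
W_*=1+\sup_zR_z\,(R+|z-x_0|)^{-\theta/6}
\]
has moments of all orders, bounded uniformly in $R$ and $x_0$. If $x\in B(z,CR_z)$, then
\[
R_z\le W_*(R+|x-x_0|)^{\theta/6}+CW_*R_z^{1/2}\,,\qquad\text{and so}\qquad R_z\le CW_*^2(R+|x-x_0|)^{\theta/6}\,.
\]
For a given $x$, the number of such $z$ is at most a constant times the cube of the last bound. Therefore
\[
\sum_z|Y-Y'|^2\le CW_*^{12}\sum_x(R+|x-x_0|)^\theta\,\mathsf m(x)\le C_\theta W_*^{12}NR^\theta\,.
\]
The last step sums the tail bound over dyadic shells. Taking expectations finishes the proof. \hfill\qedsymbol

\subsection{An example}\label{app:example}
Let the nodes be the saturated random parking process with exclusion distance $1$ \cite{Pen}. It is built from a Poisson process on $\R^3\times\R_+$, to whose points we attach i.i.d.\ marks. Its law is invariant under rigid motions. Distinct nodes are at least $1$ apart, and every point of $\R^3$ is within distance $1$ of a node. Let $\omega_z$ be the marked Poisson process above the unit cube at $z$. Resampling $\omega_z$ changes the nodes only within a radius that has exponential moments \cite[section 3.3]{DuG}.

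Comparing volumes gives a constant $C_0$, depending on $d_0$ and $\Gamma$, such that every point of $\mc O$ is within $C_0$ of a node outside the removed region. Join all pairs of nodes at distance at most $2C_0+1$. Let the conductance be any symmetric function of the two marks and the distance that is bounded above and below by positive constants. Following a straight segment in unit steps gives the required paths between surviving nodes. So (H1)--(H3) hold for large $\Lambda$.

An admissible domain for a regular bed can be built as follows, after enlarging $\Lambda$. Place the balls of the nodes at separated points clear of the vessels and the plane. Color the capillaries and offshoots with boundedly many colors, so that edges of one color are far apart on the scale $h$. Lay down their centerlines one color at a time. Each curve leaves its ball radially, or the vessel wall normally, and then keeps a fixed multiple of $h$ away from the boundedly many earlier curves nearby, except where they share a junction. The radii are then determined by Definition \ref{def:dom}(1), and the tubes fit because $r/h\to0$.

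\end{document}
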